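\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\wt}{\widetilde}
\newcommand{\dual}{\mathfrak d}
\newcommand{\norm}{\mathfrak x}
\newcommand{\area}{\operatorname{area}}
\numberwithin{equation}{section}

\title{Dual surfaces of tree actions and the Thurston norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{primary 57K30, secondary 20E08, 53A10}

\begin{document}

\begin{abstract}
We answer a question of Agol. If the fundamental group of a compact oriented $3$-manifold acts on a tree, then the homology class defined by an edge, in the cover given by its stabilizer, has a norm-minimizing representative that embeds in the manifold.
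\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Actions on trees are one of the main sources of surfaces in $3$-manifolds. They arise from cohomology classes, from splittings of the fundamental group and from ideal points of character varieties. A classical construction of Stallings, Epstein and Waldhausen turns each of them into an embedded surface; see Culler-Shalen \cite{CS}. The construction involves choices, and the genus of the outcome depends on them.

In this paper we identify the least complexity that the construction can achieve. It is a sum of Thurston norms, taken in the covers associated to the edges of the tree.

\subsection*{Dual surfaces}
Let $M$ be a compact connected oriented $3$-manifold whose fundamental group acts without inversions on a simplicial tree $T$. An equivariant map from the universal cover to $T$, transverse to the midpoints of the edges, pulls these midpoints back to a surface. Its quotient $S\subset M$ is called a \emph{dual surface}.

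Given an edge $e$, let $M_e$ be the cover of $M$ associated to the stabilizer of $e$. The preimage of the midpoint of $e$ descends to a compact surface $S_e\subset M_e$, which projects homeomorphically onto a union of components of $S$. Its class $z_e\in H_2(M_e,\partial M_e)$ separates the ends of $M_e$ according to the two sides of $e$, and does not depend on the equivariant map. The Thurston norm \cite{Thu} of $z_e$ is therefore a lower bound for the complexity of every dual surface.

\subsection*{Agol's question}
Agol asks whether $z_e$ is represented by a surface of minimal Thurston norm that embeds in $M$ \cite[Problem 3.2]{DHM}. The cover $M_e$ usually has infinite degree and is not regular, and a norm-minimizing surface in it projects, a priori, only to an immersed surface in $M$.

Two cases are classical. If $T$ is the tree dual to an incompressible surface in a closed irreducible manifold, then $M_e$ deformation retracts onto a lift of a component of that surface, and this lift is norm-minimizing. If $T$ is a line on which the group acts by translations, then $z_e$ projects to a class in $M$, and one can appeal to Gabai's theorem \cite{Gab} that singular surfaces do no better than embedded ones. Splittings dual to a cohomology class are studied further in Friedl-Silver-Williams \cite{FSW} and, for more general groups, in Jaikin-Zapirain--Kudlinska--S\'anchez-Peralta \cite{JKS}.

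For an amalgamated product, by contrast, $z_e$ projects to zero, so the Thurston norm of $M$ gives no lower bound. To our knowledge, the question has not been answered in the literature, even for closed hyperbolic manifolds.

\subsection*{Least area surfaces}
Our main tool is the exchange and round-off argument of Meeks-Yau \cite{MY} and Freedman-Hass-Scott \cite{FHS}. Area is used to find representatives of homology classes that are equivariant under a finite group in Hass \cite{Has}, and the least weight taut surfaces of Tollefson-Wang \cite{TW} are the normal counterparts of the surfaces considered here.

The exchanges we need take place in infinite covers. We move them to finite covers by Scott's interpretation \cite{Sco} of subgroup separability. Since separability fails for general $3$-manifold groups \cite{BKS}, we do this only for the geometric pieces of $M$, and then show that dual surfaces can be glued across tori at no cost.

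\subsection*{Main contributions}
\begin{enumerate}[label=(\roman*)]
\item An affirmative answer to Agol's question for all compact oriented $3$-manifolds and all actions on simplicial trees. Edge stabilizers need not be finitely generated, and a single dual surface works for all edges at once (Main Theorem \ref{teo:embedding}).
\item An extension, from cohomology classes to actions on trees, of Gabai's equality of the singular and embedded norms for closed manifolds (Main Theorem \ref{teo:degree}\ref{itm:gromov}).
\item A degree inequality for the least complexity of a dual surface, and its multiplicativity under finite covers (Main Theorem \ref{teo:degree}\ref{itm:degree}).
\end{enumerate}

\subsection*{Conventions}
We work in the smooth category, and all $3$-manifolds are oriented. Surfaces are properly embedded and may be empty or disconnected. The frontier of a subset $U$ is denoted by $\partial_fU$. For a compact surface $S$, the \emph{complexity} $\chi_-(S)$ is the sum of $\max\{0,-\chi\}$ over its components. The Thurston norm $\|z\|$ of an integral class $z$ is the least complexity of a compact oriented surface representing it, whether or not the ambient manifold is compact.

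Actions on trees are without inversions. This is no restriction, since after subdivision the stabilizer of a half-edge is the pointwise stabilizer of the original edge. A group is \emph{LERF} if each of its finitely generated subgroups is an intersection of subgroups of finite index.

\section{Dual surfaces}\label{sec:dual}

\subsection{Regions}
Let $N$ be a $3$-manifold, possibly non-compact or disconnected. A \emph{region} in $N$ is a closed subset $U$ that is a submanifold of codimension zero and whose frontier is a compact surface. Two regions are \emph{equivalent} if they agree outside a compact set. The frontiers of equivalent regions, oriented as boundaries, represent the same class in $H_2(N,\partial N)$. The following is a converse.

\begin{lemma}\label{lm:level}
Let $A$ be a region, and let $\Sigma_1,\dots,\Sigma_n$ be compact connected oriented surfaces, any two of which are disjoint or equal as sets. If $\sum_i[\Sigma_i]=[\partial_fA]$, then $A$ is equivalent to a region whose frontier is a union of some of the $\Sigma_i$.
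\end{lemma}
\begin{proof}
The cycle $\sum_i\Sigma_i-\partial_fA$ bounds a compact $3$-chain modulo $\partial N$. Adding the local degree of this chain to the indicator function of $A$ gives an integer-valued function $u$. It is locally constant away from the $\Sigma_i$, and agrees with the indicator function of $A$ outside a compact set. The closure of $\{u\geq1\}$ is the required region.
\end{proof}

In particular, $\|[\partial_fA]\|$ is the minimum of $\chi_-(\partial_fU)$ over the regions $U$ equivalent to $A$.

\subsection{Edge covers}
Let a group $\Gamma$ act on a tree $T$ with edge set $E$, and choose a positive end for each edge in a $\Gamma$-invariant way. The two components left by removing an open edge are its positive and negative \emph{half-trees}. Let $M$ be a compact $3$-manifold, and $\wt M\to M$ a regular cover with deck group $\Gamma$. Neither space is required to be connected, so the cover can be restricted to submanifolds and pulled back along maps.

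\begin{definition}
A \emph{dual surface} is a compact surface $S\subset M$, with preimage $\wt S\subset\wt M$, together with a $\Gamma$-equivariant labeling of the components of $\wt M-\wt S$ by vertices of $T$, such that the labels on the two sides of any point of $\wt S$ are adjacent.
\end{definition}

A dual surface is two-sided, since the choice of positive ends coorients it. Dual surfaces are exactly the surfaces given by equivariant maps $\wt M\to T$ transverse to the midpoints, so they always exist.

Given a dual surface $S$ and an edge $e$, let $A_e\subset\wt M$ be the closure of the union of the components labeled in the positive half-tree of $e$. The \emph{edge cover} of $M$ is
\[
M_T:=(\wt M\times E)/\Gamma=\bigsqcup_{e\in E/\Gamma}M_e,\qquad M_e:=\wt M/\Gamma_e,
\]
where $\Gamma_e$ is the stabilizer of $e$. The sets $A_e\times\{e\}$ descend to a region $A\subset M_T$, whose frontier projects homeomorphically onto $S$. Set
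\[
S_e:=\partial_fA\cap M_e,\qquad z_e:=[S_e]\in H_2(M_e,\partial M_e).
\]
Over a compact subset of $\wt M$, the labels of any two dual surfaces lie in a finite subtree, and their sets $A_e$ agree there for every $e$ outside the subtree. Hence the equivalence class of $A$, and each class $z_e$, is independent of $S$. We define
\[
\dual(M):=\min\{\chi_-(S)\mid S\text{ a dual surface}\},\qquad
\norm(M):=\sum_{e\in E/\Gamma}\|z_e\|.
\]
Only finitely many terms of the sum are non-zero. By Lemma \ref{lm:level}, $\norm(M)$ is the least complexity of the frontier of a region equivalent to $A$, so
\begin{equation}\label{eq:easy}
\norm(M)\leq\dual(M).
\end{equation}
Both numbers are additive over the components of $M$. For connected $M$, all these notions depend only on the induced action of $\pi_1(M)$ on $T$.

We use two moves on a surface $F$. To \emph{compress} $F$ is to surger it along a disk $D$ with $D\cap F=\partial D$, whether or not $\partial D$ is essential in $F$. To \emph{cap} $F$ is to add such a disk lying in the boundary of the ambient manifold, and push it into the interior. Neither move increases $\chi_-$. Both take a dual surface to a dual surface, and the frontier of a region to the frontier of an equivalent region.

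\subsection{Main theorems}

\begin{mtheorem}[Embedding]\label{teo:embedding}
Let $M$ be a compact connected oriented $3$-manifold whose fundamental group acts on a simplicial tree. Then
\[\dual(M)=\norm(M).\]
Consequently, if $S$ is any dual surface of least complexity, then, for every edge $e$, the surface $S_e$ is a norm-minimizing representative of $z_e$ that is embedded by the projection $M_e\to M$.
\end{mtheorem}

Our second result compares dual surfaces with singular cycles. Denote by $\|\cdot\|_1$ the Gromov norm on real homology.

\begin{mtheorem}[Singular cycles and degree]\label{teo:degree}
Suppose, in addition, that $M$ is closed.
\begin{enumerate}[label=(\roman*)]
\item\label{itm:gromov} $2\,\dual(M)=\sum_{e}\|z_e\|_1$, where $e$ runs over the orbits of edges.
\item\label{itm:degree} Let $f:M'\to M$ be a map from a closed connected oriented $3$-manifold, and let $\pi_1(M')$ act on the tree through $f_*$. Then
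\[\dual(M')\geq|\deg f|\cdot\dual(M),\]
with equality if $f$ is a finite cover.
\end{enumerate}
\end{mtheorem}

Section \ref{sec:optimal} develops the least area theory of regions, and Section \ref{sec:separable} applies it to actions of LERF groups. Theorems \ref{teo:embedding} and \ref{teo:degree} are proved in Section \ref{sec:gluing}.

\section{Optimal regions}\label{sec:optimal}

Throughout Sections \ref{sec:optimal} and \ref{sec:separable}, $M$ is closed, connected and irreducible with infinite fundamental group, $\wt M$ is connected, and $\Gamma$ is LERF. By a \emph{cover} we mean a manifold $\wt M/H$ with $H\leq\Gamma$. Fix a Riemannian metric on $M$, and lift it to all covers. The manifold $M$ is aspherical, and every cover is irreducible by Meeks-Simon-Yau \cite{MSY}. Since covers have no boundary, we write $\partial U$ for $\partial_fU$.

The first lemma is a version of Scott's criterion \cite{Sco}. The subgroups in it need not be finitely generated.

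\begin{lemma}\label{lm:scott}
Let $H\leq H'\leq\Gamma$, and let $O\subset\wt M/H$ be open and relatively compact. Then the projection $O\to\wt M/H'$ lifts to an embedding of $O$ in a finite cover of $\wt M/H'$.
\end{lemma}
\begin{proof}
Choose a relatively compact open set $\Omega\subset\wt M$ that maps onto $O$. The set $\Phi:=\{\gamma\in\Gamma\mid\gamma\Omega\cap\Omega\neq\emptyset\}$ is finite. Since $\Gamma$ is LERF, some subgroup $\Lambda$ of finite index contains $\langle\Phi\cap H\rangle$ and misses $\Phi-H$. Set $H'':=\Lambda\cap H'$. Then $\Phi\cap H''=\Phi\cap H$, so $H$ and $H''$ make the same identifications on $\Omega$. Thus $O$ embeds in $\wt M/H''$.
\end{proof}

\subsection{Existence}
\begin{definition}
A region $U$ in a cover is \emph{optimal} if the pair
\[c(U):=\big(\chi_-(\partial U),\area(\partial U)\big)\]
is lexicographically least among the regions equivalent to $U$.
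\end{definition}

The closed complement of an optimal region is optimal. We may also compare an optimal region with regions whose boundary is only piecewise $C^1$, since smoothing changes the area arbitrarily little.

We recall three results on closed orientable surfaces of positive genus in a closed irreducible Riemannian $3$-manifold, and one on minimal surfaces in general.
\begin{enumerate}[label=(L\arabic*)]
\item\label{itm:exist} A $\pi_1$-injective map is homotopic to an immersion of least area in its homotopy class \cite{SY}; see also \cite[Section 1]{FHS}.
\item\label{itm:embed} If the map is an embedding, then this immersion either is an embedding or double covers a one-sided surface. Two $\pi_1$-injective least area embeddings that can be homotoped apart have disjoint or equal images \cite[Theorems 5.1 and 6.2]{FHS}.
\item\label{itm:curv} The second fundamental form of such an immersion is bounded by a constant depending only on the ambient manifold \cite{Sch}.
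\item\label{itm:saddle} Two minimal surfaces tangent at a point either coincide near it, or are given in a $C^1$ chart $(w,y)\in\mathbb C\times\mathbb R$ by $y=0$ and $y=\operatorname{Re}w^n$ for some $n\geq2$ \cite[Lemma 1.4]{FHS}.
\end{enumerate}

\begin{lemma}\label{lm:existence}
Every region in a cover $N$ is equivalent to an optimal one. The boundary of an optimal region is a minimal surface whose components are $\pi_1$-injective and of positive genus.
\end{lemma}
\begin{proof}
Let $U$ minimize $\chi_-(\partial U)$ in its equivalence class. If $\partial U$ has null-homologous components, then Lemma \ref{lm:level} allows us to discard them, which lowers the area. Assume there are none. Since $N$ is irreducible, no component is a sphere or a compressible torus. An essential compression of a component of higher genus would lower $\chi_-$, so every component is $\pi_1$-injective by the loop theorem. Together with the first variation of area, this proves the second assertion.

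Homotope each component of $\partial U$ to a least area immersion, by applying \ref{itm:exist} in $M$ and lifting the homotopy. By Lemma \ref{lm:scott}, a neighborhood of the tracks of these homotopies embeds in a finite cover of $M$, where \ref{itm:embed} applies. None of the immersions double covers a one-sided surface, as it would then be null-homologous in $N$. Thus they are embeddings with pairwise disjoint or equal images. By Lemma \ref{lm:level}, some of them bound a region $U'$ equivalent to $U$, and $c(U')\leq c(U)$.

It remains to see that the possible values of $\area(\partial U')$ have a least element. Let $F$ be a connected $\pi_1$-injective least area surface in $M$. By \ref{itm:curv}, there are $r,a>0$, depending only on $M$, such that every intrinsic ball of radius $r$ in $F$ has area at least $a$. Hence $\area(F)\geq a$, and a bound on the area of $F$ bounds its diameter. Since $\pi_1(F)$ is generated by loops of length at most $2\operatorname{diam}(F)+1$, a bound on the area leaves only finitely many conjugacy classes for the subgroup $\pi_1(F)\leq\pi_1(M)$. As $M$ is aspherical, the conjugacy class determines $\area(F)$. Therefore finite sums of such areas take only finitely many values below any bound.
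\end{proof}

\subsection{Exchange}
Two surfaces \emph{cross} if a component of one meets a component of the other without being equal to it.

\begin{definition}
A subset $U$ of a cover $W$ is \emph{locally optimal} if it is the preimage of an optimal region $V$ under a projection $W\to N$ with the following property: on each relatively compact open subset of $W$, the projection lifts to an embedding in a finite cover of $N$ in which the preimage of $V$ is optimal.
\end{definition}

An optimal region is locally optimal. The boundary of a locally optimal set may be non-compact, but it is minimal and $\pi_1$-injective, and has no sphere component. A compactly supported modification of $U$ can be copied, by means of the embedding, to a modification of an optimal region. We say it is \emph{transplanted}.

\begin{lemma}\label{lm:exchange}
If $U,U'\subset W$ are locally optimal and $U\cap U'$ is compact, then $\partial U$ and $\partial U'$ do not cross.
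\end{lemma}
\begin{proof}
Suppose they cross. By \ref{itm:saddle}, the compact set $\partial U\cap\partial U'$ consists of some common components together with a non-empty finite graph, possibly with circle components, whose vertices are the isolated tangencies. Choose a point $x_i$ in each open edge and each circle, and small disjoint balls $B_i$ around these points, in which the two surfaces are disks meeting transversally in an arc. There is $\delta>0$ such that each of the four cornered disks in $B_i$, formed by one half of each surface, can be isotoped inside $B_i$, relative to its boundary, so as to lose area at least $\delta$. We call this \emph{rounding off}.

We now perturb $U$ away from the balls $B_i$, using a small parameter $t>0$. Push each common component into $U$ by the distance $t$. At a tangency, use the chart of \ref{itm:saddle} in which $\partial U'=\{y=0\}$, and replace $\partial U$ with
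\[y=\operatorname{Re}w^n-t\,b(|w|),\]
where $b$ is a non-increasing bump function with small support and $b(0)>0$. In each sector where $\operatorname{Re}w^n>0$, the right side is strictly increasing in $|w|$. The $2n$ prongs at the vertex are thus replaced with $n$ arcs of transverse intersection, and no closed curve is created in the chart.

Call the result $U^t$, and set $F:=\partial U^t$ and $F':=\partial U'$. Then $U^t\cap U'$ is compact, and $F\cap F'$ is a non-empty finite union of circles, each passing through some $x_i$. Fix $t$ so small that the perturbation adds less than $\delta$ to the area.

\textbf{Case 1: some circle of $F\cap F'$ is null-homotopic in $W$.}
Every such circle bounds a disk in $F$ and a disk in $F'$. Among all these disks, take one of least area, say $D'\subset F'$; the other case is symmetric. Its interior misses $F$, for otherwise it would contain a smaller such disk. Let $D\subset F$ be the disk with the same boundary. The sphere $D\cup D'$ bounds a ball $Z$, and the closure of the symmetric difference of $U^t$ and $Z$ has boundary $(F-D)\cup D'$. Round off this surface at a point $x_i\in\partial D$.

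Transplanting the entire modification, we obtain a region equivalent to an optimal one, with homeomorphic boundary. Since $\area(D')\leq\area(D)$, its area is strictly smaller, a contradiction.

\textbf{Case 2: every circle of $F\cap F'$ is essential in $W$.}
Replace $U^t$ and $U'$ with the closures of $U^t-U'$ and $U'-U^t$, respectively. On the boundaries, this exchanges the compact subsurfaces $F\cap U'$ and $F'\cap U^t$. Transplant the two modifications. We obtain regions $V_1,V_1'$ equivalent to optimal regions $V,V'$, in two possibly different covers, with
\begin{align}
\chi(\partial V_1)+\chi(\partial V_1')&=\chi(\partial V)+\chi(\partial V'),\label{eq:chi}\\
\area(\partial V_1)+\area(\partial V_1')&<\area(\partial V)+\area(\partial V'),\label{eq:area}
\end{align}
where \eqref{eq:area} holds after rounding off at one $x_i$.

No component of $\partial V_1$ or $\partial V_1'$ is a sphere. Indeed, a component either contains a circle of $F\cap F'$, which projects to an essential loop in $M$, or is a copy of a component of $\partial V$ or $\partial V'$. Thus \eqref{eq:chi} holds with $\chi_-$ in place of $\chi$. Optimality then forces $\chi_-(\partial V_1)=\chi_-(\partial V)$ and $\chi_-(\partial V_1')=\chi_-(\partial V')$, and so neither area can have decreased. This contradicts \eqref{eq:area}.
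\end{proof}

\subsection{Passing to covers}
\begin{lemma}\label{lm:finite}
The preimage of an optimal region $V\subset N$ in a finite cover $\widehat N$ of $N$ is optimal.
\end{lemma}
\begin{proof}
Taking preimages in a finite cover multiplies $c$ by the degree. We may therefore pass to a further cover, and assume that $\widehat N\to N$ is regular, with deck group $G$.

Let $U$ be an optimal region equivalent to the preimage $\widehat V$ of $V$. Its translates $gU$, $g\in G$, are optimal and equivalent to $U$. Applying Lemma \ref{lm:exchange} to one translate and the closed complement of another, we see that $F:=\bigcup_g\partial(gU)$ is an embedded surface.

Suppose $X,Y$ are optimal regions equivalent to $U$ and bounded by unions of components of $F$. Let $X\wedge Y$ be the closure of the interior of $X\cap Y$. Each component of $F$ occurs in $\partial(X\wedge Y)$ and $\partial(X\cup Y)$ together at most as often as in $\partial X$ and $\partial Y$ together. Hence
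\[c(X\wedge Y)+c(X\cup Y)\leq c(X)+c(Y)\]
in both coordinates. Both new regions are equivalent to $U$, so both are optimal.

By induction, $\bigwedge_g gU$ is optimal. Being $G$-invariant, it is the preimage of a region $V'$ equivalent to $V$. Thus $c(U)=|G|\,c(V')\geq|G|\,c(V)=c(\widehat V)$.
\end{proof}

Combining Lemmas \ref{lm:scott} and \ref{lm:finite}, we obtain the following.

\begin{corollary}\label{cor:local}
The preimage of an optimal region under any projection of covers is locally optimal.
\end{corollary}

\section{Actions of LERF groups}\label{sec:separable}

\subsection{Walls}
Let $A\subset M_T$ be the region of a dual surface. Replace $A$ with an equivalent optimal region in each of the finitely many components of $M_T$ that meet $\partial A$, and leave it unchanged in the others. This gives a region $U$ equivalent to $A$ with
\begin{equation}\label{eq:U}
-\chi(\partial U)=\chi_-(\partial U)=\norm(M).
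\end{equation}
It corresponds to an equivariant family of sets $U_e\subset\wt M$, $e\in E$, whose boundaries we call \emph{walls}. For a half-tree $h$ of $e$, let $U_h$ be $U_e$ if $h$ is positive, and the closed complement of $U_e$ if $h$ is negative. Define $A_h$ in the same way.

Fix a relatively compact open set $\Omega\subset\wt M$ whose translates cover $\wt M$. Since $U$ is equivalent to $A$, there is a finite subtree $T_0$ that contains every label occurring on $\Omega$, and every edge $e$ with $U_e\cap\Omega\neq A_e\cap\Omega$. Only the walls of edges of $T_0$ meet $\Omega$, so the family of walls is locally finite.

\begin{lemma}\label{lm:walls}
No two walls cross.
\end{lemma}
\begin{proof}
Observe first that, if $U_h$ meets $\Omega$, then the half-tree $h$ contains a vertex of $T_0$. This is clear if the edge of $h$ lies in $T_0$. Otherwise $A_h$ meets $\Omega$, so $h$ contains a label occurring on $\Omega$. Now, if two disjoint half-trees both contain vertices of $T_0$, then their edges lie in $T_0$. Hence only finitely many pairs $(h,k)$ of disjoint half-trees satisfy $U_h\cap U_k\cap\Omega\neq\emptyset$.

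Let $e,e'$ be distinct edges, let $h,k$ be their half-trees that are disjoint from each other, and set $C:=\Gamma_e\cap\Gamma_{e'}$. If $U_h\cap U_k$ meets $\gamma\Omega$, then $(\gamma^{-1}h,\gamma^{-1}k)$ is one of the finitely many pairs above. So $\gamma$ lies in one of finitely many cosets $C\gamma_0$, and $(U_h\cap U_k)/C$ is compact.

By Corollary \ref{cor:local}, the sets $U_h/C$ and $U_k/C$ are locally optimal in $\wt M/C$. By Lemma \ref{lm:exchange}, their boundaries do not cross, and hence neither do the walls of $e$ and $e'$.
\end{proof}

The union of the walls is therefore the preimage $\wt S_0$ of a closed embedded surface $S_0\subset M$, which may have one-sided components. The projection $\partial U\to S_0$ is a finite cover. Denote by $m(K)$ its degree over a component $K$ of $S_0$. Then $\chi(K)\leq0$, and \eqref{eq:U} reads
\begin{equation}\label{eq:multiplicity}
\norm(M)=\sum_Km(K)\,|\chi(K)|.
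\end{equation}

\subsection{Centers}
Although the walls do not cross, the sets $U_h$ need not be nested in the way the half-trees are. A point of $\wt M-\wt S_0$ chooses a direction on each edge of $T$, and these directions may fail to point to a common vertex. The next lemma corrects this. It is an explicit form of the fact that trees are equivariant absolute $1$-Lipschitz retracts; compare Lang \cite{Lan}.

Give $T$ the path metric $d$ with edges of length one. For a vertex $v$, let $o_v$ be the orientation of $T$ in which every edge points toward $v$. Let $\mathcal O$ be the set of orientations that differ from some $o_v$ on finitely many edges. Denote by $|o-o'|$ the number of edges on which $o,o'\in\mathcal O$ differ, so that $|o_v-o_w|=d(v,w)$.

\begin{lemma}\label{lm:center}
There are $\Gamma$-equivariant maps $\psi_+,\psi_-$ from $\mathcal O$ to the vertex set of $T$ such that, for all $o,o'\in\mathcal O$,
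\[d\big(\psi_+(o),\psi_+(o')\big)+d\big(\psi_-(o),\psi_-(o')\big)\leq2\,|o-o'|.\]
\end{lemma}
\begin{proof}
For $o\in\mathcal O$ and a point $p\in T$, set
\[R_o(p):=\sup_v\big(d(p,v)-|o-o_v|\big),\]
where $v$ runs over the vertices. For any vertex $v_0$, the triangle inequality gives
\[-|o-o_{v_0}|\leq R_o(p)\leq d(p,v_0)+|o-o_{v_0}|.\]
On an edge parametrized by $s\in[0,1]$, the function $R_o$ has the form $\max\{a+s,b-s\}$ with $a,b\in\mathbb Z$. Its minimum on the edge lies in $\frac12\mathbb Z$, and is attained at an end or at the midpoint. Hence $R_o$ attains a global minimum at a vertex or midpoint $q(o)$.

Along any geodesic, $R_o$ is convex and piecewise linear with slopes $\pm1$. On a geodesic starting at $q(o)$, the initial slope is $+1$, and so all slopes are $+1$. Thus
\[R_o(p)=R_o(q(o))+d(q(o),p).\]
In particular, $q(o)$ is unique, and $q$ is equivariant. Since $|R_o-R_{o'}|\leq|o-o'|$ everywhere, we have
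\[
2\,d\big(q(o),q(o')\big)=(R_o-R_{o'})(q(o'))+(R_{o'}-R_o)(q(o))\leq2\,|o-o'|.
\]

If $q(o)$ is a vertex, set $\psi_\pm(o):=q(o)$. If it is the midpoint of an edge, let $\psi_+(o)$ and $\psi_-(o)$ be the positive and negative ends of that edge. The two maps move each midpoint by $\frac12$ in opposite directions, so the left side of the asserted inequality equals $2\,d(q(o),q(o'))$.
\end{proof}

\begin{theorem}\label{teo:lerf}
Let $M$ be closed, connected and irreducible. If the action of $\pi_1(M)$ on $T$ factors through a surjection onto a LERF group $\Gamma$, then $\dual(M)=\norm(M)$.
\end{theorem}
\begin{proof}
If $\pi_1(M)$ is finite, then it fixes a vertex, and the empty surface is dual. Otherwise the standing assumptions hold, and we use the notation above.

For $x\in\wt M-\wt S_0$, let $o(x)$ be the orientation in which $e$ points to its positive end if and only if $x\in U_e$. For $x\in\Omega$, every edge outside $T_0$ points toward $T_0$, so $o(x)\in\mathcal O$. By equivariance, this holds for all $x$. The map $o$ is locally constant, and when $x$ passes through a lift of a component $K$ of $S_0$, it changes on exactly $m(K)$ edges.

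Label the components of $\wt M-\wt S_0$ by $\psi_\pm\circ o$, and let $d_\pm(K)$ be the distance between the labels on the two sides of a lift of $K$. By Lemma \ref{lm:center},
\[d_+(K)+d_-(K)\leq2\,m(K).\]
Identify a neighborhood of $K$ with its normal interval bundle, and replace $K$ with the surface that meets each fiber in $d_\pm(K)$ evenly spaced points, placed symmetrically about the center. In $\wt M$, label the gaps between these points by the vertices of the geodesic joining the two labels. This is equivariant, whether or not $K$ is two-sided, and yields a dual surface $S^\pm$.

The part of $S^\pm$ near $K$ covers $K$ with degree $d_\pm(K)$. By \eqref{eq:multiplicity},
\[
\chi_-(S^+)+\chi_-(S^-)=\sum_K\big(d_+(K)+d_-(K)\big)|\chi(K)|\leq2\,\norm(M).
\]
Thus $\dual(M)\leq\norm(M)$, and the assertion follows from \eqref{eq:easy}.
\end{proof}

\section{Cutting and gluing}\label{sec:gluing}

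We return to the setting of Section \ref{sec:dual}, where $M$ is any compact $3$-manifold and $\Gamma$ is any group.

\subsection{Tori}
Let $P$ be a torus whose fundamental group acts on $T$. A \emph{dual system} of curves on $P$ is defined in the same way as a dual surface. Two dual systems are \emph{concordant} if they are the two ends of a dual surface in $P\times[0,1]$ that consists of annuli and tori. This is an equivalence relation.

\begin{lemma}\label{lm:concordant}
Any two dual systems of essential curves on $P$ are concordant.
\end{lemma}
\begin{proof}
Consider a system of $n\geq1$ essential curves. Choose a basis $\alpha,\beta$ of $\pi_1(P)$ with $\alpha$ parallel to the curves. The universal cover of $P$ is divided into strips, whose labels form an edge path $(v_i)_{i\in\mathbb Z}$ with $\alpha v_i=v_i$ and $\beta v_i=v_{i+n}$.

Suppose $v_{i-1}=v_{i+1}$ for some $i$. Then $n\geq2$, for otherwise $\beta$ would invert an edge. Join the two curves that bound the image of the $i$-th strip by a boundary-parallel annulus in $P\times[0,1]$, and extend the other curves vertically. This is a concordance to a system of $n-2$ curves. We may therefore assume that each of the two given systems either is empty, with a single label fixed by $\pi_1(P)$, or has a path that is a geodesic line.

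In the latter case $\beta$ fixes no vertex, so the two systems are of the same kind. If both are empty, then the segment between their labels is fixed by $\pi_1(P)$. Parallel tori, one for each edge of the segment, give a concordance.

If both paths are geodesic lines, then $\pi_1(P)$ acts on each by translations, and the two lines coincide with the axis of any element that fixes no vertex. The translation homomorphism $\pi_1(P)\to\mathbb Z$ of this line determines the slope of the curves, their number $n$, and the direction in which the labels advance. After an isotopy, the two systems thus consist of the same evenly spaced curves, and their labels differ by a shift along the line. Rotating $P$ by $\frac1n$ of a turn in the direction of $\beta$ shifts the labels by one step. Hence the trace of an isotopy is a concordance.
\end{proof}

\subsection{Reductions}
\begin{lemma}\label{lm:cutting}
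Let $M'$ be obtained from $M$ by cutting along a sphere, a disk or an incompressible torus, or by filling a boundary sphere with a ball. Give $M'$ the induced $\Gamma$-cover. Then
\[\norm(M')\leq\norm(M)\quad\text{and}\quad\dual(M)\leq\dual(M').\]
\end{lemma}
\begin{proof}
Suppose first that $M'$ is obtained by removing $P\times(0,1)$, where $P$ is one of the listed surfaces. Let $U\subset M_T$ be a region equivalent to $A$ whose frontier $F$ has complexity $\norm(M)$ and is transverse to the preimage $P_T$ of $P$. Compressing $F$ along innermost disks in $P_T$, we remove all circles of $F\cap P_T$ that are inessential in $P_T$.

If $P$ is a sphere, no intersection remains. If $P$ is a disk, only arcs remain, and cutting a surface along arcs does not increase $\chi_-$. If $P$ is a torus, the remaining circles are essential in $M_T$, so cutting $F$ along them creates no disk and preserves $\chi_-$. In each case, restricting $U$ to $M'_T$ gives $\norm(M')\leq\norm(M)$.

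Now let $S'\subset M'$ be a dual surface of least complexity. If $P$ is a sphere or a disk, make $S'$ disjoint from $P\times\{0,1\}$, by capping or by an isotopy, respectively. The two ends of a lift of $P\times[0,1]$ then carry one label each. Insert a parallel copy of $P$ for each edge of the geodesic between these labels. If $P$ is a torus, cap the inessential circles of $\partial S'$ on $P\times\{0,1\}$, and extend over $P\times[0,1]$ by Lemma \ref{lm:concordant}. In each case we obtain a dual surface in $M$ of complexity at most $\chi_-(S')$.

Finally, suppose $M'$ is the union of $M$ and a ball. Any dual surface in $M'$ can be isotoped off the ball, so $\dual(M)\leq\dual(M')$. Use such a surface to define $A$. Given a region in $M_T$ equivalent to $A$, cap its frontier along the lifts of the boundary sphere, and then add the lifts of the ball whose boundaries it contains. This gives $\norm(M')\leq\norm(M)$.
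\end{proof}

\begin{lemma}\label{lm:double}
Suppose $M$ has non-empty incompressible boundary. Give its double $DM$ the $\Gamma$-cover pulled back along the folding map $DM\to M$. Then
\[\norm(DM)\leq2\,\norm(M)\quad\text{and}\quad2\,\dual(M)\leq\dual(DM).\]
\end{lemma}
\begin{proof}
The edge cover of $DM$ is the double of $M_T$. Doubling a region doubles the complexity of its frontier, which gives the first inequality.

For the second, take a dual surface $S\subset DM$ of least complexity that is transverse to $\partial M$. Compress it along innermost disks in $\partial M$ until every circle of $S\cap\partial M$ is essential in $\partial M$, and hence in $DM$. Then $\partial M$ divides $S$ into two dual surfaces in $M$ whose complexities add up to $\chi_-(S)$.
\end{proof}

By \eqref{eq:easy} and these two lemmas, the equality $\dual=\norm$ passes from $M'$ to $M$, and from $DM$ to $M$.

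\subsection*{Proof of Theorem \ref{teo:embedding}}
Cutting along finitely many spheres and disks, and filling boundary spheres with balls, turns $M$ into a disjoint union of irreducible manifolds with empty or incompressible boundary. The double of such a manifold along a non-empty boundary is closed and irreducible. By Lemmas \ref{lm:cutting} and \ref{lm:double}, we may therefore assume that $M$ is closed and irreducible.

By geometrization, a finite union of incompressible tori cuts $M$ into pieces that are Seifert fibered or hyperbolic of finite volume. By Lemma \ref{lm:cutting}, it suffices to prove the equality for one such piece $X$. The group $\pi_1(X)$ is LERF, by Scott \cite{Sco} in the Seifert case, and by the work of Agol \cite{Ago} and Wise \cite{Wis} in the hyperbolic case; see \cite{AFW}.

If $X$ is closed, then Theorem \ref{teo:lerf} applies to $X$. Otherwise $DX$ is closed and irreducible, and the action of $\pi_1(DX)$ factors through the surjection onto $\pi_1(X)$ induced by the folding map. Theorem \ref{teo:lerf} then applies to $DX$, and Lemma \ref{lm:double} gives $\dual(X)=\norm(X)$. This proves the first assertion.

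If $S$ is a dual surface of least complexity in the original manifold, then
\[\sum_e\chi_-(S_e)=\chi_-(S)=\sum_e\|z_e\|,\]
where the sums run over the orbits of edges. Since $\chi_-(S_e)\geq\|z_e\|$ for each $e$, equality holds term by term. Each $S_e$ projects homeomorphically onto a union of components of $S$, so the second assertion follows.
\qed

\subsection*{Proof of Theorem \ref{teo:degree}}
By Gabai \cite[Corollary 6.18]{Gab}, $\|z\|_1=2\|z\|$ for every integral class $z\in H_2(N)$ of a compact oriented $3$-manifold $N$. Every surface, singular cycle or homology in $M_e$ is supported in a compact submanifold, so the same equality holds in $M_e$. Thus \ref{itm:gromov} follows from Theorem \ref{teo:embedding}.

For \ref{itm:degree}, homotope $f$ to be transverse to a dual surface $S\subset M$. Then $f^{-1}(S)$ is a dual surface in $M'$. The edge cover $M'_T$ is the pullback of $M_T$, so $f$ lifts to a proper map $f_T:M'_T\to M_T$, of degree $\deg f$ over every component.

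Let $z\in H_2(M_T)$ and $z'\in H_2(M'_T)$ be the sums of the classes of the edges. The compactly supported Poincar\'e dual of $z'$ is the pullback of that of $z$, so $(f_T)_*z'=(\deg f)\,z$. Since maps do not increase the Gromov norm, \ref{itm:gromov} gives
\[2\,\dual(M')=\|z'\|_1\geq|\deg f|\cdot\|z\|_1=2\,|\deg f|\cdot\dual(M).\]
If $f$ is a finite cover, then the preimage of a dual surface of least complexity gives the reverse inequality.
\qed

\end{document}
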